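# Planar matching minors from ordinary minors: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannopoulou, Kreutzer and Wiederrecht proved that a matching-minor-closed class of bipartite graphs has bounded perfect matching width if and only if it excludes a planar matching covered graph. We give a short proof. It starts from the same grid theorem as theirs, but replaces their embedding constructions by one elementary lemma that lifts ordinary minors to matching minors. This also reduces the order of the required cylindrical grid from exponential to linear. We then prove their Erdős–Pósa theorem directly, without digraphs or antichains.

## 1. Introduction

### Definitions

Graphs are finite and simple. The colour classes of a bipartite graph are *black* and *white*. A graph is *matching covered* if it is connected, has an edge, and each edge lies in a perfect matching.

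A subgraph $K$ of $G$ is *conformal* if $G-V(K)$ has a perfect matching. Given a perfect matching $M$ of $G$, a vertex set is *$M$-conformal* if it is a union of edges of $M$. A subgraph is *$M$-conformal* if $M$ contains a perfect matching of it.

To *bicontract* a vertex $v$ of degree two is to contract both its edges and merge parallel edges. We write $G/v$ for the result. For bipartite $G$, the perfect matchings of $G/v$ are exactly the images of those of $G$.

For graphs with perfect matchings, $H$ is a *matching minor* of $G$, written $H\preceq G$, if $H$ arises from a conformal subgraph of $G$ by bicontractions. This relation is transitive. Indeed, a conformal subgraph of $G/v$ either avoids the new vertex and is conformal in $G$, or equals $K/v$ for a conformal subgraph $K$ of $G$.

The *porosity* of an edge cut is the largest number of its edges in one perfect matching. If $T$ is a cubic tree with leaf set $V(G)$, then each edge of $T$ defines a cut of $G$. The *perfect matching width* $\operatorname{pmw}(G)$ is the minimum, over all such $T$, of the largest porosity of these cuts.

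The cylinder $W(r,s)$ has vertices $(i,j)$ with $1\le i\le r$ and $j\in\mathbb Z_{4s}$. The vertex $(i,j)$ is black when $j$ is odd. The edges are the *row edges* $(i,j)(i,j+1)$ and, for $i<r$, the *rungs*

$$(i,j)(i+1,j+1)\quad (j\equiv1 \bmod 4),\qquad (i,j)(i+1,j-1)\quad (j\equiv 0\bmod 4).$$

This graph is planar and bipartite. The *cylindrical matching grid* is $CG_k=W(k,k)$. Its *canonical matching* consists of the edges $(i,j)(i,j+1)$ with $j$ odd.

### The theorems

The main theorem of Giannopoulou, Kreutzer and Wiederrecht [5] is the following.

**Theorem 1.** *A matching-minor-closed class of bipartite graphs with perfect matchings has bounded perfect matching width if and only if it excludes some planar bipartite matching covered graph.*

The core of their proof is that every planar bipartite matching covered graph is a matching minor of some $CG_k$. We prove a stronger statement.

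**Theorem 2.** *Let $H$ be a planar bipartite graph with $n$ vertices and a perfect matching. Then $H\preceq W(r,s)$ for all even $r,s\ge 4n$. In particular, $H\preceq CG_{4n}$.*

A bipartite matching covered graph $H$ has the *bipartite Erdős–Pósa property* if there is a function $\varepsilon_H$ with the following property. For every $k\ge1$, every bipartite matching covered graph $G$ with a perfect matching $M$ has either

- $k$ disjoint $M$-conformal subgraphs, each with $H$ as a matching minor, or
- an $M$-conformal set $S$ with $|S|\le\varepsilon_H(k)$ and $H\not\preceq G-S$.

The other main structural result of [5] characterises this property.

**Theorem 3.** *A bipartite matching covered graph has the bipartite Erdős–Pósa property if and only if it is planar.*

### Previous work and what is new

The embedding theorem in [5, Section 5.1] takes three constructions. The first finds a quadrangulated cylinder in a cylindrical matching grid. The second finds a square grid in that cylinder. The third embeds $H$ by induction along an ear decomposition, stretching the grid and rerouting the model at every step. Each ear roughly triples the side length, so the resulting order is exponential in the number of ears. Theorem 3 is then obtained through antichains of butterfly minors and strong embeddings of digraphs.

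We know of no shorter proof of these theorems. Bowler, Ghorbani, Gut, Jacobs and Reich [3] simplified a different part of [5], on hitting the alternating cycles that cross a cut. A related embedding occurs in Pylyavskyy's work on dimers [9], where a subdivision is placed in a square cylindrical grid and the remaining vertices are then matched by forced edges.

Our new ingredient is Lemma 4. It makes ear decompositions, intermediate grids and rerouting unnecessary, and the unused vertices are matched automatically. It also gives the order $4n$ in Theorem 2, which is optimal up to a constant factor. The whole proof of Theorems 1 and 2 is in Sections 2 and 3. Section 4 proves Theorem 3. We do not treat the algorithmic results of [5].

### Results used

We use no result proved in [5]. Theorem 1 needs two earlier results.

**Fact A** (Robertson, Seymour and Thomas [11]). *Every planar graph on $n$ vertices is an ordinary minor of the $2n\times2n$ square grid.*

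Only our numerical bounds need the value $2n$. That some square grid suffices is elementary: draw the vertices as disjoint axis-parallel squares and the edges as disjoint axis-parallel polygonal arcs, with all corners rational, and scale.

**Fact B** (the matching grid theorem; Hatzel, Rabinovich and Wiederrecht [6], from Kawarabayashi and Kreutzer [7]). *There is a function $g$ such that, if $G$ is bipartite with a perfect matching $M$ and $\operatorname{pmw}(G)>g(k)$, then some $M$-conformal subgraph of $G$ bicontracts to $CG_k$, with $M$ inducing the canonical matching.*

Fact B is also the quoted starting point of [5]. Every proof of Theorem 1 must cite or reprove a grid theorem, since Theorem 1 says in particular that excluding $CG_k$ bounds the width. Theorem 2 does not use Fact B.

Section 4 also uses Egerváry's theorem and the additivity of genus, both stated there.

## 2. Lifting minors to matching minors

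Let $Q$ be a graph. A bipartite graph $G$ is *$Q$-tiled* if it has disjoint cycles $C_q$, for $q\in V(Q)$, that cover $V(G)$ and satisfy the following condition:

> For every edge $pq$ of $Q$, there is an edge from a black vertex of $C_p$ to a white vertex of $C_q$, and an edge from a white vertex of $C_p$ to a black vertex of $C_q$.

We call these cycles *tiles*. For example, the $2\times2$ blocks of the $2m\times2m$ square grid form such a tiling, with $Q$ the $m\times m$ grid.

**Lemma 4.** *Let $G$ be $Q$-tiled, and let $H$ be a bipartite graph with a perfect matching. If $H$ is an ordinary minor of $Q$, then $H\preceq G$.*

*Proof.* Choose disjoint trees $T_v\subseteq Q$ for $v\in V(H)$, and an edge $f_{uv}$ of $Q$ between $T_u$ and $T_v$ for each $uv\in E(H)$. Let $F$ be the union of these trees and edges.

Fix a perfect matching $N$ of $H$. For each $v$, let $uv$ be its edge in $N$, and root $T_v$ at its end of $f_{uv}$. The *parent edge* of the root is $f_{uv}$. The parent edge of any other node of $T_v$ is the edge to its parent.

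We colour both ends of every edge $f$ of $F$ by one rule:

> At a node $q\in V(T_v)$, the end of $f$ gets the colour of $v$, unless $f$ is the parent edge of $q$. In that case it gets the opposite colour.

The two ends of each edge get different colours. An edge of $T_v$ is the parent edge of exactly one of its ends. An edge $f_{uv}$ is the parent edge of both ends or of neither, and $u,v$ have different colours.

By the tiling condition, each edge $f=pq$ of $F$ therefore has a *lift*: an edge of $G$ between $C_p$ and $C_q$ whose ends have the prescribed colours. Fix one lift for each $f$.

For $q\in V(F)$, let $r_q$ be the end in $C_q$ of the lift of the parent edge of $q$. Delete one of the two edges of $C_q$ at $r_q$, leaving a path $P_q$. Let $K$ be the union of all these paths and lifts. Then $K$ is conformal, because the unused tiles are even cycles.

We show that $K$ bicontracts to $H$. Let $K_v$ be the tree formed by the paths $P_q$ with $q\in V(T_v)$ and the lifts of the edges of $T_v$. Say $v$ is black; the other case is symmetric.

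For $q\in V(T_v)$, the path $P_q$ runs from the white vertex $r_q$ to a black vertex. Only the lift of the parent edge has a white end in $P_q$, and that end is $r_q$. Hence **every white vertex of $K_v$ has degree two in $K$.**

Put $x_v=r_q$, where $q$ is the root of $T_v$. This is a leaf of $K_v$. Bicontract all the other white vertices of $K_v$. Each still has degree two when its turn comes, since $K_v$ is a tree. This shrinks $K_v-x_v$ to one vertex $z_v$.

After doing this for every $v$, we have an edge $z_uz_v$ for each $uv\in E(H)\setminus N$, a path $z_ux_ux_vz_v$ for each $uv\in N$, and nothing else. One more bicontraction on each such path gives $H$. ∎

## 3. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* In $W(r,s)$, consider the 14-cycle and the path

$$C=(1,1),(1,2),\dots,(1,8),(2,7),(2,6),\dots,(2,2),(1,1),$$

$$P=(2,7),(2,8),(2,9),(2,10).$$

In the picture, vertices are labelled by their second coordinate. Double lines show $C$ and the start of $C+(0,8)$.

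```
row 3            3           6
                   \       /
row 2        2===3===4===5===6===7---8---9---10==
           //                     \\       //
row 1    1===2===3===4===5===6===7===8---9======
```

Translate $C$ and $P$ by $(2a,8b)$, for $0\le a<r/2$ and $0\le b<s/2$. The translates of $C$ are disjoint. They cover all vertices except the inner vertices of the translates of $P$. Delete the rungs at those inner vertices, and shorten each translate of $P$ to an edge by one bicontraction. Call the result $G$, so that $G\preceq W(r,s)$.

The translates of $C$ now cover $G$. Neighbouring translates are joined as follows.

| Neighbour of $C$ | Edge with black end in $C$ | Edge with white end in $C$ |
|---|---|---|
| $C+(0,8)$ | the shortened path $P$ | $(1,8)(1,9)$ |
| $C+(2,0)$ | $(2,5)(3,6)$ | $(2,4)(3,3)$ |

Thus $G$ is $Q$-tiled, where $Q$ is the $(r/2)\times(s/2)$ square grid. By Fact A, $H$ is a minor of $Q$. By Lemma 4, $H\preceq G$. ∎

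For the easy direction of Theorem 1 we need the known fact that the grids $CG_k$ have unbounded width [6]. Here is a direct proof.

**Lemma 5.** *The graph $CG_k$ is matching covered, and $\operatorname{pmw}(CG_k)\ge k/9$.*

*Proof.* The row edges split into two perfect matchings. A third consists of the rungs, the edges $(1,j)(1,j+1)$ with $j\equiv2$, and the edges $(k,j)(k,j+1)$ with $j\equiv0\pmod 4$. So three perfect matchings cover the edges of the connected graph $CG_k$.

Every cubic tree has an edge with at least a third of the leaves on each side. It therefore suffices to show that a cut with at least a third of the vertices on each side has at least $k/3$ edges.

This is clear if every row contains a cut edge. Otherwise some row lies entirely on one side. The $k$ sectors $\{(i,j):4b<j\le 4b+4\}$ partition the vertex set into connected sets of equal size, and each meets that row. The other side meets at least $k/3$ sectors, and each of these contains a cut edge. ∎

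*Proof of Theorem 1.* By Lemma 5, a class of bounded width excludes the planar bipartite matching covered graph $CG_k$ for large $k$.

Conversely, suppose the class excludes a planar bipartite matching covered graph on $n$ vertices. By Theorem 2, no member has $CG_{4n}$ as a matching minor. By Fact B, every member has width at most $g(4n)$. ∎

**Remark (sharpness).** The order in Theorem 2 cannot be sublinear. The graph $CG_k$ is $k$-outerplanar, and so are all its minors. The Cartesian product of a 4-cycle and a path on $m\ge2$ vertices is planar, bipartite, matching covered and 3-connected. In its unique embedding, each face meets at most two consecutive copies of the 4-cycle. Hence it is $k$-outerplanar only if $k\ge m/2=n/8$.

## 4. The Erdős–Pósa property

With Theorem 2 available, we can follow the plan that Robertson and Seymour used for ordinary minors [10]; see [1] for its directed version.

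### Two lemmas

The first lemma uses linear programming duality, an idea due in this setting to Bowler et al. [3]. We need Egerváry's theorem [12, Chapter 17]:

> In a bipartite graph with a perfect matching and integer edge weights $c$, the maximum weight of a perfect matching equals the minimum of $\sum_v y(v)$ over all $y:V\to\mathbb Z$ with $y(u)+y(v)\ge c(uv)$ for every edge $uv$.

**Lemma 6.** *Let $G$ be bipartite with a perfect matching $M$. For every cut of porosity $p$, there is an $M$-conformal set $S$ with $|S|\le2p$ such that no perfect matching of $G-S$ contains an edge of the cut.*

*Proof.* Give the cut edges weight 1 and all other edges weight 0, and take an optimal $y$. The numbers $y(u)+y(v)$, for $uv\in M$, are nonnegative integers with sum $p$. Let $S$ be the union of the at most $p$ edges of $M$ on which this number is positive. Then $y$ sums to zero on $G-S$, so every perfect matching of $G-S$ has weight zero. ∎

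Write $G^*$ for the spanning subgraph of $G$ formed by the edges that lie in perfect matchings.

**Lemma 7.** *If $G$ is bipartite, $H$ is matching covered and $H\preceq G$, then $H$ is a matching minor of a component of $G^*$.*

*Proof.* We claim that $J\preceq G$ implies $J^*\preceq G^*$. By transitivity, it is enough to check one operation.

If $J$ is a conformal subgraph of $G$, its perfect matchings extend to $G$. So $J^*$ is a conformal subgraph of $G^*$.

Now let $J=G/v$. If both edges at $v$ lie in $G^*$, then $J^*=G^*/v$. Otherwise one edge $uv$ lies in every perfect matching of $G$. Then $J^*$ is isomorphic to $G^*-\{u,v\}$, which is conformal in $G^*$.

Hence $H=H^*\preceq G^*$. A conformal subgraph of $G^*$ that bicontracts to $H$ is connected, so it is a conformal subgraph of one component. ∎

### Proof of Theorem 3 for planar $H$

Let $n=|V(H)|$ and $w=g(4nk)$. We show that

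$$\varepsilon_H(k)=6(k-1)w$$

works for every bipartite graph $G$ with a perfect matching $M$.

**Large width.** Suppose $\operatorname{pmw}(G)>w$. By Fact B, an $M$-conformal subgraph $K$ bicontracts to $CG_{4nk}$, with $M$ inducing the canonical matching.

Divide the rows into $k$ bands of $4n$ consecutive rows. Delete from $K$ all edges whose images are rungs between different bands. None of these edges is in $M$, and none is contracted. What remains therefore has $k$ components, each $M$-conformal and each bicontracting to $W(4n,4nk)$. By Theorem 2, each has $H$ as a matching minor.

**Small width.** Suppose a cubic tree $T$ witnesses $\operatorname{pmw}(G)\le w$. Subdivide one edge of $T$ and take the new node as root. For each edge $e$ of $T$, Lemma 6 gives a set $S_e$ with $|S_e|\le2w$.

Call an $M$-conformal set $U$ a *carrier* if $H\preceq G[U]$. We claim that

> every minimal carrier $U$ disjoint from $S_e$ lies on one side of $e$.

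The components of $G[U]^*$ are $M$-conformal, so Lemma 7 and minimality show that $G[U]^*$ is connected. Every perfect matching of $G[U]$ extends by edges of $M$ to one of $G-S_e$. Thus $G[U]^*$ has no edge in the cut of $e$, which proves the claim.

Start with $S=\emptyset$ and the list of all minimal carriers. While the list is nonempty, do the following.

1. Choose a member $U$ whose lowest common ancestor $t$ in $T$ is as deep as possible. As $|U|\ge2$, the node $t$ is not a leaf.
2. Add to $S$ the sets $S_e$ for the at most three edges $e$ at $t$.
3. Discard all members that meet $S$.

By the claim, each surviving member lies in one component of $T-t$. By the choice of $t$, that component is not below $t$. So $U$ is discarded, and every survivor is disjoint from $U$.

If the process lasts $k$ rounds, the chosen carriers induce the required $k$ disjoint subgraphs. Otherwise it ends with an $M$-conformal set $S$ that meets every carrier and has size at most $6(k-1)w$. Then $V(G)\setminus S$ is not a carrier, so $H\not\preceq G-S$. ∎

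### Proof of Theorem 3 for nonplanar $H$

We show that no value of $\varepsilon_H(2)$ works. Let $\gamma\ge1$ be the orientable genus of $H$, and let $\Sigma$ be the orientable surface of genus $\gamma$. The genus of a graph is the sum of the genera of its components [2], and taking minors does not increase it. Hence:

$(*)$ No graph embedded in $\Sigma$ has two disjoint subgraphs that both have $H$ as a minor.

Fix a perfect matching $N$ of $H$ and an integer $t\ge1$. Embed $t$ copies of $H$ in $\Sigma$ so that different copies meet only in finitely many crossings. Each crossing is to involve exactly two edges, neither of them a copy of an edge of $N$. To arrange this, shrink the edges of $N$ to points, put the $t$ drawings in general position, and expand those edges again inside small discs.

Direct every edge outside the copies of $N$ from black to white. At a crossing, the two incoming strands are consecutive in the cyclic order. So, inside a small disc, we can replace the crossing by a new edge $xy$. Here $x$ is white and receives both incoming strands, while $y$ is black and sends out both outgoing strands.

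Do this at every crossing, forget the directions and merge parallel edges. The result is a bipartite graph $G$ embedded in $\Sigma$. The new edges and the copies of $N$ form a perfect matching $M$.

The $i$th copy of $H$ has become an $M$-conformal subgraph $H_i$, obtained from $H$ by replacing edges by paths of odd length. So $H_i$ bicontracts to $H$. Like $H$, it is matching covered. Since $G=\bigcup_i H_i$, every edge of $G$ lies in a perfect matching of $G$. By $(*)$, the $H_i$ pairwise intersect, so $G$ is connected. Thus $G$ is matching covered.

By $(*)$, the packing alternative fails for $k=2$. On the other hand, each edge of $M$ meets at most two of the $H_i$. An $M$-conformal set $S$ with $|S|<t$ therefore misses some $H_i$. This $H_i$ is conformal in $G-S$, so $H\preceq G-S$. Hence $\varepsilon_H(2)\ge t$ for every $t$, which is impossible. ∎

**Remark (bounds).** Campos, Ibiapina, Lopes, Nogueira and Sau have announced a polynomial bound for the directed grid theorem [4]. By the reduction in [6], this would make $g$ polynomial. Because Theorem 2 is linear, our bounds $g(4n)$ and $6(k-1)g(4nk)$ would then be polynomial in $n$ and $k$. None of our proofs depends on [4].
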